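\documentclass[leqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\SS{\mathbb S}\def\cS{\mathcal S}\def\cW{\mathcal W}\def\fd{\mathfrak d}
\def\d{\partial}\def\eps{\varepsilon}\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\RE}{Re}\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A Schr\"odinger equation with localized sublinear damping]
{A Schr\"odinger equation with spatially localized sublinear damping:
optimal decay, dead zone and boundary layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
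We study the Schr\"odinger equation on a compact manifold of dimension at most
three, with a damping $u/|u|^\alpha$, $0<\alpha\le1$, acting in an open set
$\omega$. Such a damping is known to cause extinction in finite time when it
acts everywhere. We show that this fails when it is localized, because $\omega$
reflects small waves. Under the geometric control condition, finite energy
solutions decay at least like $t^{-(2-\alpha)/\alpha}$, and this rate is
optimal. On the circle, we find the exact asymptotics for an open set of data:
these solutions never become extinct, and approach the first Dirichlet
eigenfunction of the undamped region. If $\alpha>2/3$, every $H^2$ solution on
the circle nevertheless vanishes inside $\omega$ after a finite time, except in
a boundary layer whose mean width is $O(1/t)$. This width is optimal too.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of
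dimension $d\le3$. This paper describes the large time behavior of
\begin{equation}\label{eq}
 i\d_tu+\Delta u+i\,a(x)\frac{u}{|u|^\alpha}=0,\quad (t,x)\in\R_+\times M,
 \qquad u_{\mid t=0}=u_0,
\end{equation}
where $0<\alpha\le1$, and $a\ge0$ vanishes in part of $M$.

When $a$ is a positive constant, Carles and Gallo \cite{CG} proved that solutions
become zero in finite time, for $H^1$ data if $d=1$ and $H^2$ data if $d=2,3$;
see \cite{CO,BD20,BD22} for extensions. In the introduction of \cite{CG}, they
raise the problem of stabilizing $u$ in finite time on $\{a>0\}$ when $a$ is, for
instance, an indicator function. Besse, Carles and Ervedoza \cite{BCE} studied
localized damping for scalar conservation laws on the circle. They found
extinction in finite time when waves keep a nonzero speed, and algebraic decay
with a shrinking boundary layer when the speed degenerates. For the cubic
Schr\"odinger equation with $\alpha=1$, they observed numerically that the
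solution vanishes on the support of $a$, and left the proof open
\cite[Section~6.4]{BCE}.

Schr\"odinger waves do not slow down as their amplitude decreases, and a linear
damping gives exponential decay under the geometric control condition
\cite{Le,La}. One could therefore expect extinction in finite time. We prove that
the behavior is instead close to the degenerate case of \cite{BCE}.

\begin{assumption}\label{hyp}
The open set $\omega\subset M$ lies on one side of its smooth, nonempty boundary
$\Gamma$, and every geodesic of $M$ meets $\omega$. The function $a$ is bounded,
$a\ge\delta>0$ on $\omega$, and $a=0$ on $\Omega=M\setminus\overline\omega$.
\end{assumption}

This assumption is in force throughout. We write $\|\cdot\|$ and
$\<\cdot,\cdot\>$ for the norm and the scalar product of $L^2(M)$, and
\begin{equation}\label{exp}
 \gamma=\frac{\alpha}{2-\alpha}\in(0,1],\qquad p=2+\gamma,\qquad
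 \frac1q=\frac{1-\gamma}2,\qquad \frac1{q'}=\frac{1+\gamma}2=\frac1{2-\alpha}.
\end{equation}

\subsection{Cauchy problem}

\begin{definition}\label{def}
A solution of \eqref{eq} is a function $u\in C(\R_+;L^2(M))$ such that
$u(t)=e^{it\Delta}u_0-\int_0^te^{i(t-s)\Delta}F(s)ds$, where
$F=au/|u|^\alpha$ on $\{u\neq0\}$ and $|F|\le a|u|^{1-\alpha}$ almost everywhere.
For $\alpha=1$, the last condition means $|F|\le a$.
\end{definition}

\begin{proposition}[Cauchy problem]\label{prop:cauchy}
For $u_0\in L^2(M)$, \eqref{eq} has a unique solution. The $L^2$ distance between
two solutions is nonincreasing, and
\begin{equation}\label{mass}
 \frac{d}{dt}\|u(t)\|^2=-2D(t),\qquad D(t):=\int_Ma|u(t)|^{2-\alpha}.
\end{equation}
If $u_0\in H^2(M)$, then $u\in L^\infty(\R_+;H^2)$ and
$\d_tu\in L^\infty(\R_+;L^2)$.
\end{proposition}

\subsection{Decay and extinction results}

\begin{theorem}[Optimal decay]\label{th:decay}
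Let $d\le3$ and $0<\alpha\le1$.

$(i)$ For every $R>0$ there is $C$ such that, if $\|u_0\|_{H^1}\le R$,
\begin{equation}\label{decay}
 \|u(t)\|\le C\big(\|u_0\|^{-\gamma}+t\big)^{-1/\gamma},\qquad t\ge0.
\end{equation}

$(ii)$ There is $c>0$ such that
$\sup_{\|u_0\|_{H^1}\le1}\|u(t)\|\ge c\,t^{-1/\gamma}$ for all $t\ge1$.
\end{theorem}

The usual approach to a nonlinear feedback (see \cite{LT}, and \cite{BCCD} for
Schr\"odinger equations) regards it as a source term in a linear observability
inequality. For \eqref{eq}, this bounds $\|u\|$ by $D^{1/q}$, which gives the
rate $t^{-(1-\alpha)/\alpha}$ at best, and nothing for $\alpha=1$.

The exponent $1/\gamma=(2-\alpha)/\alpha$ has the following heuristic origin. A
wave of amplitude $\eps$ sees in $\omega$ a very large imaginary potential, and
such potentials reflect rather than absorb \cite{Al}. The wave enters $\omega$
only to a depth $\ell$, where it has size $\eps\ell$. Balancing the Laplacian
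and the damping gives $\ell=\eps^\gamma$ and $D\approx\eps^{p}$. Hence
$\dot\eps\approx-\eps^{1+\gamma}$, and $\ell\approx1/t$ for every $\alpha$.

The next two theorems establish this picture on $\T=\R/\Z$, the setting of
\cite{BCE}. We take $\Omega=(0,L)$ and $\omega=(L,1)$, and measure the
penetration of a continuous solution by
\[
 r(t)=\sup\{\dist(x,\Gamma):\ x\in\omega,\ u(t,x)\ne0\},\qquad\sup\emptyset=0.
\]

\begin{theorem}[Extinction inside the damping zone]\label{th:dead}
Let $M=\T$, $2/3<\alpha\le1$ and $u_0\in H^2(\T)$. There is $C$ such that for all
$t\ge1$,
\[
 r(t)\le C\,t^{-\frac{3\alpha-2}{4\gamma}},\qquad
 \frac1t\int_t^{2t}r(s)\,ds\le\frac Ct .
\]
In particular, $u$ vanishes on any compact subset of $\omega$ after a finite time.
\end{theorem}

Let $e_n=\sqrt{2/L}\,\sin(n\pi x/L)\mathbf 1_\Omega$ and $\lambda_n=(n\pi/L)^2$.
Define
\begin{equation}\label{const}
\begin{gathered}
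 \mu=\frac{1+\gamma-i\sqrt{1+\gamma}}{\gamma},\qquad
 y_*=\big(|\mu|^{1-\alpha}|\mu-1|\big)^{1/(2-\alpha)},\qquad
 \zeta=\frac{y_*}{i\mu},\\
 \nu=\sqrt2\,\pi L^{-3/2},\qquad \Lambda=2\nu^p\RE\zeta .
\end{gathered}
\end{equation}
Note that $\RE\zeta=|\zeta|/\sqrt p>0$.

\begin{theorem}[No extinction, exact asymptotics]\label{th:asym}
Let $M=\T$, $0<\alpha\le1$ and $a=\delta\mathbf 1_\omega$. There is $X_0>0$ such
that, for every $R>0$ and some $\eps_0=\eps_0(R)>0$, the conditions
\[
 \|u_0\|_{H^1}\le R,\qquad 0<\|u_0\|\le\eps_0,\qquad
 \|u_0\|^2\le(1+X_0)|\<u_0,e_1\>|^2
\]
imply, for some real phase $\theta(t)$,
\begin{equation}\label{asym}
 u(t)=\delta^{1/\alpha}(\gamma\Lambda t)^{-1/\gamma}
 \big(e^{i\theta(t)}e_1+o(1)\big)\quad\text{in }L^2(\T),\text{ as }t\to\infty.
\end{equation}
If moreover $u_0\in H^2(\T)$, then $\frac1t\int_t^{2t}r(s)ds\ge c/t$ for some
$c>0$ and all large $t$.
\end{theorem}

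For $\alpha=1$, \eqref{asym} gives
$t\|u(t)\|\to\sqrt3\,\delta L^{9/2}/(4\pi^3)$, so a stronger friction leaves a
larger solution. On the circle, and for $\alpha>2/3$, the question of \cite{CG}
thus has a positive answer on compact subsets of $\{a>0\}$, and a negative answer
on $\{a>0\}$ itself. These results persist, for small mass, for the equation
simulated in \cite{BCE}:
\begin{equation}\label{cubic}
 i\d_tu+\d_x^2u+\kappa|u|^2u+i\,a(x)\frac u{|u|^\alpha}=0,\qquad x\in\T,\quad\kappa\in\R.
\end{equation}

\begin{theorem}[Cubic equation]\label{th:cubic}
For every $R>0$ there is $\eps_1>0$ such that, if $\|u_0\|_{H^2}\le R$ and
$\|u_0\|\le\eps_1$, then \eqref{cubic} has a global solution, bounded in $H^2$,
which satisfies \eqref{decay}. Theorems~\ref{th:dead} and~\ref{th:asym} hold for
these solutions.
\end{theorem}

\subsection{Outline of the paper}
Section~\ref{s:cauchy} contains the a priori estimates. In
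Section~\ref{s:decay} we prove Theorem~\ref{th:decay}, by cutting the solution
off at a depth which depends on the frequency and on the dissipation.
Theorem~\ref{th:dead} is proved in Section~\ref{s:dead} by a De Giorgi iteration.
In Section~\ref{s:asym} we derive an averaged equation for small solutions, and
deduce Theorem~\ref{th:asym}. Section~\ref{s:cubic} treats \eqref{cubic} and
lists what remains open.

\section{Cauchy problem and a priori estimates}\label{s:cauchy}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
The argument is standard; compare \cite{CG,BD22}. View $L^2(M)$ as a real Hilbert
space. The functional $J(u)=\frac1{2-\alpha}\int a|u|^{2-\alpha}$ is convex and
continuous, and the conditions on $F$ mean that $F(t)\in\d J(u(t))$. For two
solutions, Duhamel's formula gives
\begin{equation}\label{contr}
 \frac d{dt}\|u-\tilde u\|^2=-2\RE\<F-\tilde F,u-\tilde u\>\le0 .
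\end{equation}
This yields uniqueness, the contraction property and \eqref{mass}. The operator
$-i\Delta+\d J$, with domain $H^2$, is maximal monotone. For $u_0\in H^2$ there
is therefore a solution with $\d_tu\in L^\infty(\R_+;L^2)$
\cite[Corollary~2.7 and Theorem~3.1]{Br}. It is bounded in $H^2$, because
$\|F\|\lesssim1+\|u\|$. The general case follows by density, since the graph of
$\d J$ is strongly-weakly closed.
\end{proof}

We denote by $\cS_R$ the set of all translates $u(t_0+\cdot)$, $t_0\ge0$, of
solutions with $\|u_0\|_{H^1}\le R$. Implicit constants may depend on $R$.

\begin{lemma}\label{lem:tail}
For $u\in\cS_R$, $t\ge0$ and $K\ge1$, we have
$\|\mathbf 1_{(K^2,\infty)}(-\Delta)u(t)\|\lesssim1/K$.
\end{lemma}

\begin{proof}
Let $s=K^{-2}$. If $\|u_0\|_{H^1}\le R$, Duhamel's formula gives
$\|u(s')-u_0\|\lesssim1/K$ for $s'\le s$. By contraction,
$\|u(t+s')-u(t)\|\lesssim1/K$ for all $t$. The mean $v$ of $u$ over $[t,t+s]$
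thus satisfies $\|u(t)-v\|\lesssim1/K$. Averaging the equation gives
$\|\Delta v\|\lesssim K$, and the lemma follows.
\end{proof}

The next estimate is a variant of \cite[Proposition~2.2]{CG}. It involves only
the angular part of $\d_tu$, so that it remains valid for $\alpha=1$.

\begin{lemma}\label{lem:E}
If $u_0\in H^2$, the function
$E(t)=\int_{\omega\cap\{u(t)\ne0\}}|u|^{-2-\alpha}|\IM(\bar u\,\d_tu)|^2$
is integrable on $\R_+$.
\end{lemma}

\begin{proof}
Apply \eqref{contr} to $\tilde u=u(\cdot+s)$. The integral of
$\RE(F-\tilde F)\overline{(u-\tilde u)}\ge0$ over $\R_+\times M$ is $O(s^2)$. If
$u$ and $\tilde u$ are nonzero and make an angle $\vartheta$, the integrand is at
least
\[
 a|u||\tilde u|(|u|^{-\alpha}+|\tilde u|^{-\alpha})(1-\cos\vartheta)\ge
 a\,\frac{|u|^{-\alpha}+|\tilde u|^{-\alpha}}{2|u||\tilde u|}\,
 |\IM\bar u(\tilde u-u)|^2 .
\]
Divide by $s^2$ and use Fatou's lemma, along a sequence $s\to0$ for which
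$(\tilde u-u)/s\to\d_tu$ almost everywhere.
\end{proof}

\section{Proof of Theorem~\ref{th:decay}: the decay rate}\label{s:decay}

\subsection{Strategy}
Fix $\psi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[0,1]$. For dyadic $k$, set
$S_k=\psi(-\Delta/k^2)$ and $P_k=S_k-S_{k/2}$. Let $\sigma=\gamma^2/6$. The upper
bound comes from the following nonlinear observability inequality.

\begin{proposition}\label{prop:obs}
Let $u\in\cS_R$, and let $Y\in(0,1]$ be such that $\int_0^2D\le Y^p$. Then
\begin{equation}\label{obs}
 \|u(0)\|\lesssim Y,\qquad
 \int_0^1\|(1-S_K)u\|\,dt\lesssim\big(K^{-\sigma}+Y^{\gamma/6}\big)Y
 \quad(K\ge1\text{ dyadic}).
\end{equation}
\end{proposition}

By compactness, some open set $\omega'\Subset\omega$ meets every geodesic. Fix
$\beta\in C_c^\infty(\omega)$ equal to $1$ on $\omega'$. Let $y$ be the signed
distance to $\Gamma$, positive in $\omega$, and let $\omega_\ell=\{0<y<\ell\}$.
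Choose $\ell_*\le1$ such that $y$ is smooth on $\{|y|\le\ell_*\}$ and
$\overline{\omega_{\ell_*}}$ does not meet the support of $\beta$.

We use the following linear results. There are $T_1$ and $k_0\ge T_1$ such that,
for $f\in L^2(M)$ and $k\ge k_0$,
\begin{gather}
 \|P_kf\|^2\lesssim k\int_0^{T_1/k}\|e^{it\Delta}P_kf\|_{L^2(\omega')}^2dt,\qquad
 \|f\|^2\lesssim\int_0^1\|e^{it\Delta}f\|^2_{L^2(\omega')}dt,\label{lin}\\
 \|P_kf\|_{L^2(\omega')}\lesssim k^{-1}\|f\|\quad\text{if }f=0\text{ outside }
 \overline\Omega\cup\omega_{\ell_*}.\label{pseudo}
\end{gather}
The inequalities \eqref{lin} are Lebeau's semiclassical and classical
observability estimates \cite{Le}; see also \cite[Section~3]{Mi} and \cite{La}.
Estimate \eqref{pseudo} holds because $P_k$ is a semiclassical pseudodifferential
operator \cite[Section~2]{BGT}.

Let $\varphi=P_kf$ with $\|f\|=1$, let $\ell\le\ell_*$, and put
$\varrho=\min(1,k\ell)$. The trace inequality on the level sets of $y$ gives
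$\|\varphi\|_{L^2(\omega_\ell)}\lesssim\varrho^{1/2}$. Bernstein's inequality
gives $\|\varphi\|_{L^\infty}\lesssim k^{3/2}$, since $d\le3$. Both bounds also
hold for $k^{-1}\nabla\varphi$. By H\"older's inequality,
\begin{equation}\label{layer}
 \|\varphi\|_{L^{q'}(\omega_\ell)}\lesssim\ell^{\gamma/2}\varrho^{1/2},\qquad
 \|\varphi\|_{L^q(\omega_\ell)}+k^{-1}\|\nabla\varphi\|_{L^q(\omega_\ell)}
 \lesssim k^{3\gamma/2}\varrho^{1/q}.
\end{equation}
In the same way, $P_k$ maps $L^{q'}(M)$ to $L^2(M)$ with norm $O(k^{3\gamma/2})$.

Let $\chi_\ell$ be a smooth cutoff, equal to $1$ on $\Omega$ and to $0$ on
$\omega\setminus\omega_\ell$, with $|\nabla^j\chi_\ell|\lesssim\ell^{-j}$ for
$j\le2$. The function $w=\chi_\ell u$ vanishes on the support of $\beta$, and
solves
\[
 \d_tw=i\Delta w+\Sigma,\qquad\Sigma=-\chi_\ell F-i[\Delta,\chi_\ell]u .
\]
Since $\|F\|_{L^q}\lesssim D^{1/q}$ and $\|u\|_{L^{q'}(\omega)}\lesssim D^{1/q'}$,
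every smooth $\varphi$ satisfies
\begin{equation}\label{source}
 |\<\Sigma,\varphi\>|\lesssim D^{1/q}\|\varphi\|_{L^{q'}(\omega_\ell)}
 +D^{1/q'}\big(\ell^{-2}\|\varphi\|_{L^q(\omega_\ell)}
 +\ell^{-1}\|\nabla\varphi\|_{L^q(\omega_\ell)}\big).
\end{equation}
Finally, under the assumptions of Proposition~\ref{prop:obs}, Jensen's inequality
and \eqref{exp} give
\begin{equation}\label{jensen}
 \int_0^2D^{1/q}\lesssim Y^{1-\gamma(1+\gamma)/2},\qquad
 \int_0^2D^{1/q'}\lesssim Y^{1+\gamma(3+\gamma)/2}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:obs}}\leavevmode

\noindent{\bf $\bullet$ Step 1. High frequencies.} We claim that for
$k_0\le k\le Y^{-1-\gamma/6}$,
\begin{equation}\label{dyadic}
 \int_0^1\|P_ku\|\,dt\lesssim k^{-\sigma}Y+k^{-1}\|u(0)\| .
\end{equation}
By \eqref{lin}, \eqref{pseudo} and Duhamel's formula,
\[
 \|P_kw(t)\|\lesssim k^{-1}\|u(0)\|+\int_t^{t+T_1/k}\|P_k\Sigma(s)\|\,ds .
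\]
Also, $\|P_k(u-w)\|\lesssim k^{3\gamma/2}D^{1/q'}$. We integrate over
$t\in(0,1)$ and use \eqref{layer}--\eqref{jensen}. With
$Z=Y^{-\gamma(1+\gamma)/2}\ge1$, we obtain for every $\ell\le\ell_*$
\[
 \int_0^1\|P_ku\|\,dt\lesssim k^{-1}\|u(0)\|+Y(I_1+I_2+I_3),
\]
where
\[
 I_1=Zk^{-1}\ell^{\frac\gamma2}\varrho^{\frac12},\quad
 I_2=Y^{\frac{\gamma(3+\gamma)}2}k^{\frac{3\gamma}2-1}\ell^{-2}\varrho^{\frac1q},\quad
 I_3=Y^{\frac{\gamma(3+\gamma)}2}k^{\frac{3\gamma}2}\ell^{-1}.
\]
We choose
\[
 \ell=\ell_*\min\big(1,\max(\ell_1,\ell_2)\big),\qquad\ell_1=Y^\gamma k^{1/3},\qquad
 \ell_2=Y^{\frac{\gamma(3+\gamma)}2}k^{\frac{3\gamma}2+\sigma}.
\]

Since $(1+\gamma/6)(3\gamma/2+\sigma)\le\gamma(3+\gamma)/2$, we have
$\ell_2\le1$. Hence $\ell\gtrsim\ell_2$, and $I_3\lesssim k^{-\sigma}$.

If $\ell_1>1$, then $\ell=\ell_*$ and $I_2\lesssim I_3$. Otherwise
$\ell\gtrsim\ell_1$, and $\varrho\le k\ell$ gives
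\[
 I_2\le(Y^\gamma/\ell)^{(3+\gamma)/2}k^{\gamma-1/2}\lesssim k^{5\gamma/6-1}\le k^{-1/6}.
\]

If $\ell_2\le\ell_1$, then
$I_1\le Zk^{-1/2}\ell_1^{(1+\gamma)/2}=k^{(\gamma-2)/6}\le k^{-1/6}$. If
$\ell_2>\ell_1$, then $Z<k^{3\gamma/2+\sigma-1/3}\le k^{3\gamma/2}$, and
$\ell\le\ell_2\le Z^{-2}k^{3\gamma/2+\sigma}$ because $\gamma\le1$. Using
$\varrho\le1$, we get
\[
 I_1\le Z^{1-\gamma}k^{-1+\frac{3\gamma^2}4+\frac1{12}}
 \le k^{\frac{3\gamma}2-\frac{3\gamma^2}4-\frac{11}{12}}\le k^{-1/6}.
\]
This proves \eqref{dyadic}. We sum over $k>K$, and use Lemma~\ref{lem:tail} for
the frequencies beyond $Y^{-1-\gamma/6}$. For $K\ge k_0$, this gives
\begin{equation}\label{high}
 \int_0^1\|(1-S_K)u\|\,dt\lesssim K^{-\sigma}\big(Y+\|u(0)\|\big)+Y^{1+\gamma/6}.
\end{equation}

\noindent{\bf $\bullet$ Step 2. Low frequencies.} For every $\eta>0$ there is
$C_\eta$ such that
\[
 \|f\|_{H^{-3}}\le\eta\|f\|+C_\eta\sup_{0\le s\le1}\|\beta e^{is\Delta}f\|_{H^{-3}},
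 \qquad f\in L^2(M).
\]
Otherwise, the compact embedding $L^2\subset H^{-3}$ would produce a nonzero
$f\in L^2$ with $\beta e^{is\Delta}f=0$ on $[0,1]$, contradicting \eqref{lin}.

Now take $\ell=\ell_*Y^\gamma$. Since $H^3\subset W^{1,\infty}$, \eqref{source}
and \eqref{jensen} give
\[
 \int_0^2\|\Sigma\|_{H^{-3}}\lesssim
 \int_0^2\big(D^{1/q}\ell^{\frac{1+\gamma}2}+D^{1/q'}\ell^{-\frac{3+\gamma}2}\big)\lesssim Y.
\]
As $\beta w=0$, Duhamel's formula shows that
$\|\beta e^{is\Delta}w(t)\|_{H^{-3}}\lesssim Y$ for $s,t\in[0,1]$. Moreover,
$\|u-w\|_{H^{-3}}\lesssim D^{1/q'}$. Therefore
\begin{equation}\label{low}
 \int_0^1\|S_Ku\|\,dt\lesssim K^3\big(\eta\|u(0)\|+(1+C_\eta)Y\big).
\end{equation}

\noindent{\bf $\bullet$ Step 3. Conclusion.} Add \eqref{high} and \eqref{low},
and choose $K$ large, then $\eta$ small. We find
$\|u(1)\|\le\int_0^1\|u\|\le\frac12\|u(0)\|+CY$. By \eqref{mass},
$\|u(0)\|\le\|u(1)\|+2Y$. Hence $\|u(0)\|\lesssim Y$, and the second estimate in
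\eqref{obs} follows from this bound and \eqref{high}. \qed

\subsection{Proof of Theorem~\ref{th:decay} $(i)$}
Proposition~\ref{prop:obs} gives $\|u(t)\|^p\lesssim\int_t^{t+2}D$ when this
integral is at most $1$. The same bound is trivial otherwise, since
$\|u(t)\|\le R$. By \eqref{mass},
$\|u(t+2)\|^2\le\|u(t)\|^2(1-c\|u(t)\|^\gamma)$. Hence
$\|u(t+2)\|^{-\gamma}\ge\|u(t)\|^{-\gamma}+c\gamma/2$, which implies
\eqref{decay}. \qed

\subsection{Proof of Theorem~\ref{th:decay} $(ii)$}
The Dirichlet modes of $\Omega$ are almost conserved.

\begin{lemma}\label{lem:mode}
Let $\phi$ be a real Dirichlet eigenfunction of $-\Delta$ in $\Omega$, with
eigenvalue $\lambda$, extended by zero. Let $B\ge1$, and let $u$ be a solution
with $\|u(0)\|\le\eps$. Then for $0\le t\le B^{-5}\eps^{-\gamma}$,
\[
 \big|e^{i\lambda t}\<u(t),\phi\>-\<u(0),\phi\>\big|\le C_\phi\,\eps\,(B^{-1}+B\eps^\gamma).
\]
\end{lemma}

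\begin{proof}
Let $\ell=B\eps^\gamma$. We may assume $\ell\le\ell_*$, since the estimate is
trivial otherwise. Let $\Phi\in C^\infty(M)$ extend $\phi|_{\overline\Omega}$,
and set $\phi_\ell=\chi_\ell\Phi$. As $\Phi=0$ on $\Gamma$, we have
$|\phi_\ell|\lesssim\ell$ on $\omega_\ell$, so $\|\phi_\ell-\phi\|\lesssim\ell$.
Also, $(\Delta+\lambda)\phi_\ell$ is $O(1/\ell)$ on $\omega_\ell$, and zero
elsewhere. Using the equation, H\"older's inequality and
$\int_0^\infty D\le\eps^2$, we get
\begin{align*}
 \big|e^{i\lambda t}\<u(t),\phi_\ell\>-\<u(0),\phi_\ell\>\big|
 &\lesssim\int_0^t\!\!\int_{\omega_\ell}\big(\ell^{-1}|u|+\ell|F|\big)\\
 &\lesssim\ell^{-1}(t\ell)^{1/q}\eps^{1+\gamma}+\ell(t\ell)^{1/q'}\eps^{1-\gamma}.
\end{align*}
Since $t\ell\le B^{-4}$ and $1/q'\ge1/2$, both terms are at most $\eps/B$.
\end{proof}

Take $\|\phi\|=1$, fix $B$ large, and for $t$ large let $u_0=\eps\phi$ with
$\eps=(B^5t)^{-1/\gamma}$. Then $\|u_0\|_{H^1}\le1$ and $\|u(t)\|\ge\eps/2$. This
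proves $(ii)$ for large $t$, hence for all $t\ge1$ by monotonicity. \qed

\section{Proof of Theorem~\ref{th:dead}: the dead zone}\label{s:dead}

\subsection{A local vanishing criterion}
Local energy methods for free boundaries are presented in \cite{ADS}, and were
adapted to stationary Schr\"odinger equations in \cite{BD12}. For the evolution
problem, the mass balance does not control $\d_xu$. We recover this control from
the quantity in Lemma~\ref{lem:E}.

\begin{lemma}\label{lem:DG}
Let $2/3<\alpha\le1$ and $Q=(-1,0)\times(-1,1)$. Let
$u\in L^\infty_tH^2_x\cap W^{1,\infty}_tL^2_x$ solve the equation in \eqref{eq}
on $Q$, with $a\ge\delta$ there. Set
\[
 A=\iint_Q|u|^{2-\alpha},\qquad
 B=\iint_{Q\cap\{u\ne0\}}|u|^{-2-\alpha}|\IM(\bar u\,\d_tu)|^2 .
\]
There is $c_0=c_0(\alpha,\delta)>0$ such that
$A^{3\alpha-2}(A+B)^{2+\alpha}\le c_0$ implies $u(0,0)=0$.
\end{lemma}

\begin{proof}
Let $Q_j=(-\rho_j,0]\times(-\rho_j,\rho_j)$, with $\rho_j=\frac12+2^{-j-1}$, and
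let $A_j=\iint_{Q_j}|u|^{2-\alpha}$. Take a smooth cutoff $0\le\eta\le1$, equal
to $1$ on $Q_{j+1}$ and to $0$ on $Q\setminus Q_j$, with
$|\d_x\eta|+|\d_t\eta|\le\Theta=C2^j$. In this proof, $D(t)$ and $E(t)$ denote
the integrals of the densities of $A$ and $B$ over the time slices of $Q_j$. Put
\[
 f=\eta^4u,\quad m=\|f\|^2,\quad X=\|f\|_{L^\infty_x},\quad
 Z=\Theta^2D^{1/2}(D+E)^{1/2}.
\]

\noindent{\bf $\bullet$ Estimates at fixed time.} Since $F\bar u$ is real, the
equation gives $\RE(\bar u\,\d_x^2u)=\IM(\bar u\,\d_tu)$. Thus
\begin{equation}\label{grad}
 \|\d_xf\|^2=\int(\d_x\eta^4)^2|u|^2-\int\eta^8\IM(\bar u\,\d_tu).
\end{equation}
We have $\eta^6|u|^2\le X^\alpha|u|^{2-\alpha}$ and
$\eta^{16}|u|^{2+\alpha}\le X^{2\alpha}|u|^{2-\alpha}$. The Cauchy--Schwarz
inequality then yields
\[
 \|\d_xf\|^2+\Theta^2\|\eta^3u\|^2\lesssim X^\alpha Z .
\]
From $X^2\le2\|f\|\|\d_xf\|$ we deduce $X^{4-\alpha}\lesssim mZ$. Finally, since
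$8\alpha-2\alpha^2\le6$, we have
$\eta^6|u|^2\le|f|^\alpha(X^\alpha|u|^{2-\alpha})^{1-\alpha/2}$. Hence
\[
 \|\eta^3u\|^2\le m^{\alpha/2}(X^\alpha D)^{1-\alpha/2}.
\]

\noindent{\bf $\bullet$ Mass balance.} Multiply the equation by $\eta^8\bar u$,
and note that $\eta^4\IM(\bar u\,\d_xu)=\IM(\bar u\,\d_xf)$. The previous
estimates give
\begin{align*}
 \frac{m'}2+\delta\int\eta^8|u|^{2-\alpha}
 &\lesssim\Theta\|\eta^3u\|\big(\|\d_xf\|+\|\eta^3u\|\big)
 \lesssim\Theta\,m^{\frac\alpha4}X^{\frac{\alpha(4-\alpha)}4}D^{\frac{2-\alpha}4}Z^{\frac12}\\
 &\lesssim\Theta^3\,m^{\frac\alpha2}D^{\frac{6-\alpha}8}(D+E)^{\frac{2+\alpha}8}.
\end{align*}
The last two exponents add up to $1$, and $m(-1)=0$. Integrating in time, we see
that $S=\sup m+A_{j+1}$ satisfies
$S\lesssim8^jS^{\alpha/2}A_j^{(6-\alpha)/8}(A+B)^{(2+\alpha)/8}$. Therefore
\[
 A_{j+1}\le C\,64^jA_j\big[A_j^{3\alpha-2}(A+B)^{2+\alpha}\big]^{\frac1{4(2-\alpha)}}.
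\]
Let $\epsilon=\frac{3\alpha-2}{4(2-\alpha)}>0$. If $c_0$ is small, an induction
gives $A_j\le64^{-j/\epsilon}A$. Thus $u=0$ on $\bigcap_jQ_j$, since $u$ is
continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dead}}
Let $t\ge1$, $\rho\le1/2$, and $x\in\omega$ with $\dist(x,\Gamma)\ge\rho$. We apply
Lemma~\ref{lem:DG} to $(s,z)\mapsto\rho^{-2/\alpha}u(t+\rho^2s,x+\rho z)$, for
which
\begin{equation}\label{scale}
 A\lesssim\rho^{-3-2/\gamma}\int_{t-\rho^2}^tD,\qquad
 B\le\rho^{1-2/\gamma}\int_{t-\rho^2}^tE .
\end{equation}
By \eqref{mass} and \eqref{decay}, $\int_{t/2}^\infty D\lesssim t^{-2/\gamma}$. By
Lemma~\ref{lem:E}, $\int_0^\infty E<\infty$.

For $\rho\ge t^{-1/(2\gamma)}$, we thus have $A+B\lesssim\rho^{1-2/\gamma}$, and
\[
 A^{3\alpha-2}(A+B)^{2+\alpha}\lesssim t^{-2(3\alpha-2)/\gamma}\rho^{-8}.
\]
This is smaller than $c_0$ if $\rho\ge Ct^{-(3\alpha-2)/(4\gamma)}$ with $C$
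large, which proves the first estimate.

For the second one, note that the criterion holds when $A\le c_1$ and $B\le1$,
for some small $c_1$. By \eqref{scale}, if $r(s)>\rho$, then
\[
 \int_{s-\rho^2}^sD\gtrsim\rho^{3+2/\gamma}\qquad\text{or}\qquad
 \int_{s-\rho^2}^sE\ge\rho^{2/\gamma-1}.
\]
Chebyshev's inequality and Fubini's theorem give
\[
 \big|\{s\in[t,2t]:r(s)>\rho\}\big|\lesssim t^{-2/\gamma}\rho^{-1-2/\gamma}+\rho^{3-2/\gamma}.
\]
The condition $\alpha>2/3$ is equivalent to $3-2/\gamma>-1$. The integral of the
right hand side over $\rho\in(1/t,1)$ is therefore bounded. The range
$\rho\le1/t$ contributes at most $1$, so $\int_t^{2t}r\lesssim1$. \qed

\section{Proof of Theorem~\ref{th:asym}: the averaged equation}\label{s:asym}

Replacing $u$ by $\delta^{-1/\alpha}u$, we assume $a=\mathbf 1_\omega$. We set
$G(z)=|z|^\gamma z$. On $\C^2$, $G$ acts on each component, and the dot denotes
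the bilinear product. We also set
\[
 Nf=\big(\d_xf(0^+),-\d_xf(L^-)\big),\qquad\text{so that}\qquad
 Ne_n=n\nu\,\big(1,(-1)^{n+1}\big).
\]
The free Dirichlet flow on $\Omega$ is periodic. We let
$\SS=\R/(2\pi/\lambda_1)\Z$, with its probability measure $ds$.

\subsection{The boundary layer profile}
For $\xi\in\C\setminus\{0\}$ and $y\ge0$, define
\[
 W(y;\xi)=\frac{\xi y_0}\mu\Big(1-\frac y{y_0}\Big)_+^\mu,\qquad y_0=y_*|\xi|^\gamma,
\]
and let $W(y;0)=0$. We have $\RE\mu=2/\alpha\ge2$ and
$\mu(\mu-1)=-i|\mu||\mu-1|$. With the value of $y_*$ in \eqref{const}, a direct
computation shows that $W\in W^{2,\infty}(\R_+)$ and
\begin{equation}\label{W}
 iW''=\frac W{|W|^\alpha}\mathbf 1_{\{W\ne0\}},\qquad -W'(0)=\xi,\qquad W(0)=i\zeta G(\xi).
\end{equation}

\subsection{The limit of small solutions}
The proof of the next result combines two-scale convergence \cite{Ng,All}, in the
time variable, with Minty's argument \cite{Minty}.

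\begin{proposition}\label{prop:lim}
Let $u_j\in\cS_R$, with $\|u_j(0)\|\le2\eps_j$ and $\eps_j\to0$. For $\tau\ge0$
and $t=\tau\eps_j^{-\gamma}$, set
\[
 c_{j,n}(\tau)=\eps_j^{-1}e^{i\lambda_nt}\<u_j(t),e_n\>,\qquad
 m_j(\tau)=\eps_j^{-2}\|u_j(t)\|^2 .
\]
Along a subsequence, $c_{j,n}\to c_n$ locally uniformly on $[0,\infty)$, and
$m_j\to m:=\sum_n|c_n|^2$ locally uniformly on $(0,\infty)$. The series
\begin{equation}\label{h}
 h(\tau,s)=\sum_{n\ge1}c_n(\tau)e^{-i\lambda_ns}Ne_n
\end{equation}
is the Fourier series of a function in $L^p(\R_+\times\SS;\C^2)$. The functions
$c_n$ and $m$ are locally absolutely continuous on $[0,\infty)$, and
\begin{equation}\label{avg}
 c_n'=-\zeta\int_\SS e^{i\lambda_ns}G(h)\cdot Ne_n\,ds,\qquad
 m'=-2\RE\Big(\zeta\int_\SS G(h)\cdot\bar h\,ds\Big).
\end{equation}
\end{proposition}

\begin{proof}
By density and contraction, we may assume that $u_j(0)\in H^2$. We often drop the
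index $j$ from $\eps_j$, and write $\ell=\eps^\gamma$. Set
\[
 v_j=\frac{u_j}\eps,\qquad h_j=Nv_j,\qquad
 b_j=\frac{(v_j(t,0),v_j(t,L))}{i\ell},\qquad\fd_j=\frac D{\eps^p}.
\]
Then $\frac d{dt}\|v_j\|^2=-2\ell\fd_j$, so $\ell\int_0^\infty\fd_j\,dt\le2$. By
Lemma~\ref{lem:mode}, applied to translates of $u_j$, each sequence
$(c_{j,n})_j$ is asymptotically equicontinuous. Hence $c_{j,n}\to c_n$ along a
subsequence. By Helly's theorem, we may also assume that $m_j$ converges
pointwise to some $m_\infty$, and $m_\infty\ge m$.

\smallskip
\noindent{\bf $\bullet$ Step 1. Comparison with the profile.} Fix $\xi\in\C^2$.
Let $\cW$ be the function on $\omega$ which equals $\ell W(y/\ell;\xi_1)$ near
$x=0$ and $\ell W(y/\ell;\xi_2)$ near $x=L$, where $y=\dist(x,\Gamma)$, and which
vanishes elsewhere. We have $\|\cW\|_{L^2(\omega)}=O(\ell^{3/2})$. By \eqref{W},
$\cW$ is a stationary solution in $\omega$ of the equation satisfied by $v_j$,
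with damping term $i\cW''$. The damping term of $v_j$ is
$F/\eps=i\d_x^2v_j-\d_tv_j$. By monotonicity,
\[
 \RE\int_\omega\big(F/\eps-i\cW''\big)\overline{(v_j-\cW)}\ge0 .
\]
We expand, and use $\RE\int_\omega(F/\eps)\bar v_j=\ell\fd_j$. In the other three
terms we use Green's formula. On $\Gamma$, the functions $v_j$ and $\cW$ take the
values $i\ell b_j$ and $i\ell\zeta G(\xi)$, and their outer normal derivatives are
$h_j$ and $\xi$. We obtain
\begin{equation}\label{T}
 \fd_j\ge\RE\big[b_j\cdot\bar\xi+\zeta G(\xi)\cdot\overline{(h_j-\xi)}\big]
 -\frac d{dt}\Big(\frac1\ell\RE\int_\omega v_j\overline\cW\Big).
\end{equation}
The function inside the time derivative is $O(\ell^{1/2})$.

\smallskip
\noindent{\bf $\bullet$ Step 2. Two-scale limits.} To a function $f(t)$ we
associate the distribution $f^\sharp$ on $(0,\infty)\times\SS$ given by
$f^\sharp(\psi)=\ell\int f(t)\psi(\ell t,t)\,dt$. Then $1^\sharp\to d\tau\,ds$.
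Along a subsequence, $\fd_j^\sharp$ converges to a finite measure $\fd\ge0$. The
last term of \eqref{T} tends to $0$ in this sense.

Apply \eqref{T} to $\pm\xi$ and $\pm2\xi$. As $G$ is odd and homogeneous of
degree $1+\gamma\ne1$, we can separate $b_j$ from $h_j$. For $\psi\ge0$, this gives
\[
 |b_j^\sharp(\psi)|+|h_j^\sharp(\psi)|\lesssim(\fd_j^\sharp+1^\sharp)(\psi)+o(1).
\]
Along a subsequence, $b_j^\sharp$ and $h_j^\sharp$ therefore converge in the sense
of distributions to measures $b$ and $h$, with
\begin{equation}\label{Tlim}
 \fd\ge\RE\big[b\cdot\bar\xi+\zeta G(\xi)\cdot\overline{(h-\xi)}\big],\qquad\xi\in\C^2 .
\end{equation}
The singular parts of \eqref{Tlim} read
$\fd_s\ge\RE[b_s\cdot\bar\xi+\zeta G(\xi)\cdot\bar h_s]$. Letting
$|\xi|\to\infty$, we get $h_s=0$, then $b_s=0$. So $b$ and $h$ are functions. At
almost every point, \eqref{Tlim} holds for all $\xi$, with $\fd$ replaced by the
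density $\fd_a$ of its absolutely continuous part. Separating $b$ from $h$ again,
\[
 |\RE b\cdot\bar\xi|+|\RE\zeta G(\xi)\cdot\bar h|\lesssim\fd_a+|\xi|^p .
\]
Optimizing in $\xi$ gives $|b|^{p'}+|h|^p\lesssim\fd_a$. Thus $b\in L^{p'}$ and
$h\in L^p$.

\smallskip
\noindent{\bf $\bullet$ Step 3. The equation in $\Omega$.} Green's formula gives
$\frac d{dt}\<v_j,e_n\>=-i\lambda_n\<v_j,e_n\>-\ell b_j\cdot Ne_n$. In the limit,
\begin{equation}\label{cn}
 c_n'=-\int_\SS e^{i\lambda_ns}b\cdot Ne_n\,ds .
\end{equation}
Let $\vartheta$ be a real affine function on $[0,L]$, and
$\vartheta_\Gamma=(\vartheta(0),\vartheta(L))$. Up to $\ell$ times a linear form
in $b_j$, we have
$\frac d{dt}\int_\Omega v_j\vartheta=-ih_j\cdot\vartheta_\Gamma$. In the limit,
\[
 \d_s\sum_nc_ne^{-i\lambda_ns}\int_\Omega e_n\vartheta=-ih\cdot\vartheta_\Gamma .
\]
Since $\lambda_n\int_\Omega e_n\vartheta=Ne_n\cdot\vartheta_\Gamma$, this proves
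\eqref{h}.

Let $h^{(J)}$ be the Fej\'er means of $h$ in $s$. By \eqref{cn} and \eqref{h}, the
derivative of $\sum_n(1-n^2/J)_+|c_n|^2$ is
$-2\RE\int_\SS b\cdot\overline{h^{(J)}}ds$. Since $h^{(J)}\to h$ in $L^p$, the
function $m$ is absolutely continuous, and
\begin{equation}\label{mprime}
 m'=-2\RE\int_\SS b\cdot\bar h\,ds .
\end{equation}

\noindent{\bf $\bullet$ Step 4. No loss of mass.} We show that $m_\infty=m$ on
$(0,\infty)$. Let $0<\eta<\tau$ and $I=[\tau-\eta,\tau]$. Since
$\ell\int\fd_j\le2$, there is $t_j$ such that $\ell[t_j,t_j+2]\subset I$ and
$\int_{t_j}^{t_j+2}\fd_j\le C_\eta$. Proposition~\ref{prop:obs} applies to
$u_j(t_j+\cdot)$ with $Y=C_\eta^{1/p}\eps$. Moreover, the integral of
$|v_j|^{2-\alpha}$ over $[t_j,t_j+2]\times\omega$ is $O(\eps^{\gamma+\alpha})$.
For $K$ large and fixed, and $j$ large, we can therefore find
$t_j'\in[t_j,t_j+1]$ such that
\[
 \|(1-S_K)v_j(t_j')\|\le\eta,\qquad v_j(t_j')\to0\ \text{ in }L^1(\omega).
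\]
Along a subsequence, $\ell t_j'\to\tau_*\in I$ and $v_j(t_j')\rightharpoonup f$ in
$L^2$. Then $f=0$ on $\omega$ and $|\<f,e_n\>|=|c_n(\tau_*)|$, so
$\|f\|^2=m(\tau_*)$. As $S_K$ is compact and $m_j$ is nonincreasing,
$m_\infty(\tau)^{1/2}\le m(\tau_*)^{1/2}+\eta$. Letting $\eta\to0$ gives
$m_\infty(\tau)\le m(\tau)$. The convergence of $m_j$ is locally uniform on
$(0,\infty)$, because $m_j$ is monotone and $m$ is continuous.

\smallskip
\noindent{\bf $\bullet$ Step 5. Identification of $b$.} The marginal of $\fd$ in
$\tau$ is $-m_\infty'/2$. By Step~4 and \eqref{mprime}, $\fd$ and
$\RE b\cdot\bar h$ have the same marginal. The choice $\xi=h$ in the pointwise
form of \eqref{Tlim} gives $\fd_a\ge\RE b\cdot\bar h$. Hence
$\fd=\RE b\cdot\bar h$, and \eqref{Tlim} becomes
\[
 \RE\big(b-\zeta G(\xi)\big)\cdot\overline{(h-\xi)}\ge0,\qquad\xi\in\C^2 .
\]
Take $\xi=h-\theta\xi'$, divide by $\theta$, and let $\theta\downarrow0$. As $\xi'$
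is arbitrary, $b=\zeta G(h)$. Now \eqref{avg} follows from \eqref{cn} and
\eqref{mprime}.
\end{proof}

\subsection{Dynamics near the first mode}
In the next lemma, all that matters about the constant is that it exceeds
$\lambda_1/\lambda_2=1/4$.

\begin{lemma}\label{lem:G}
For all $z\in\C$,
$\RE\big[\zeta(G(1+z)-1)\bar z\big]\ge0.26\,|z|^2\RE\zeta$.
\end{lemma}

\begin{proof}
For $w\ne0$, the real differential of $G$ is
$G'(w)z=|w|^\gamma\big((1+\frac\gamma2)z+\frac\gamma2\frac{w^2}{|w|^2}\bar z\big)$.
Since $|\zeta|\le\sqrt3\RE\zeta$ and $\gamma\le1$,
\[
 \RE\big[\zeta\,\bar z\,G'(w)z\big]\ge\tfrac{3-\sqrt3}2\,|w|^\gamma|z|^2\RE\zeta .
\]
We integrate along $w=1+\theta z$, and use $|w|\ge|1-\theta\rho|$, where
$\rho=|z|$. Let $I=\int_0^1|1-\theta\rho|^\gamma d\theta$. If $\rho\le1$, then
$I\ge1/2$. If $1\le\rho\le2$, then
$I\ge\int_0^1|1-\theta\rho|d\theta=\frac\rho2+\frac1\rho-1\ge\sqrt2-1$. If
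$\rho\ge2$, then $I=\frac{1+(\rho-1)^{1+\gamma}}{(1+\gamma)\rho}\ge1/2$. Finally,
$(\sqrt2-1)(3-\sqrt3)/2>0.26$.
\end{proof}

\begin{lemma}\label{lem:stab}
There are $X_0\in(0,1]$ and $c,C>0$ with the following property. Let $(c_n)$ be as
in Proposition~\ref{prop:lim}, and $X=m/|c_1|^2-1$. If $|c_1(0)|=1$ and
$X(0)\le X_0$, then for all $\tau\ge0$,
\[
 X(\tau)\le X(0)(1+\gamma\Lambda\tau)^{-c},\qquad
 \Big|\frac{|c_1(\tau)|^{-\gamma}}{1+\gamma\Lambda\tau}-1\Big|\le CX(0).
\]
\end{lemma}

\begin{proof}
As long as $c_1\ne0$, we write the two components of $h$ as
$\nu c_1e^{-i\lambda_1s}(1+z_l)$, $l=1,2$. By \eqref{h},
\[
 \int_\SS z_l\,ds=0,\qquad
 \int_\SS|z_l|^2ds=Z^2:=\sum_{n\ge2}n^2\frac{|c_n|^2}{|c_1|^2}\ge4X .
\]
Since $\gamma\le1$, we have $|G(1+z)-1-G'(1)z|\lesssim|z|^2$ on all of $\C$. With
Lemma~\ref{lem:G}, \eqref{avg} gives
\begin{align*}
 (|c_1|^2)'&=-2\nu^p|c_1|^p\sum_l\int_\SS\RE\big[\zeta G(1+z_l)\big]
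 =-2\Lambda|c_1|^p\big(1+O(Z^2)\big),\\
 (m-|c_1|^2)'&=-2\nu^p|c_1|^p\sum_l\int_\SS\RE\big[\zeta(G(1+z_l)-1)\bar z_l\big]
 \le-0.52\,\Lambda|c_1|^pZ^2 .
\end{align*}
Therefore
\[
 X'\le-2\Lambda|c_1|^\gamma\big(0.26Z^2-X-CXZ^2\big)
 \le-2\Lambda|c_1|^\gamma(0.01-CX)Z^2 .
\]
If $X_0$ is small, a continuity argument shows that $X$ is nonincreasing and that
$X'\le-\Lambda|c_1|^\gamma Z^2/100$. The function $f=|c_1|^{-\gamma}$ then
satisfies
\[
 f'=\gamma\Lambda+O(Z^2)=\gamma\Lambda+O(f|X'|),\qquad\int|X'|\le X(0).
\]
By Gronwall's lemma, $f(\tau)=e^{O(X(0))}(1+\gamma\Lambda\tau)$. In particular,
$c_1$ never vanishes. The decay of $X$ follows from $X'\le-\Lambda X/(25f)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:asym}}
Fix $\tau_0$ so large that $X(\tau_0)\le X(0)/2$ and $|c_1(\tau_0)|\le1/4$ in
Lemma~\ref{lem:stab}. For $u\in\cS_R$, set
\[
 \eps(t)=|\<u(t),e_1\>|,\qquad X_u(t)=\|u(t)\|^2/\eps(t)^2-1 .
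\]

\noindent{\bf $\bullet$ One step.} Let $\eta>0$. We claim that if
$X_u(0)\le X_0$, and if $\eps(0)>0$ is small in terms of $\eta$ and $R$, then for
$0\le t\le t_1:=\tau_0\eps(0)^{-\gamma}$,
\begin{equation}\label{step}
\begin{gathered}
 X_u(t)\le X_u(0)+\eta,\qquad X_u(t_1)\le\tfrac12X_u(0)+\eta,\qquad
 \eps(t_1)\le\tfrac12\eps(0),\\
 \Big|\frac{\eps(t)^{-\gamma}}{\eps(0)^{-\gamma}+\gamma\Lambda t}-1\Big|\le CX_u(0)+\eta .
\end{gathered}
\end{equation}
Otherwise, apply Proposition~\ref{prop:lim} to a sequence of counterexamples
$u_j$, with $\eps_j=|\<u_j(0),e_1\>|\to0$. The limit satisfies $|c_1(0)|=1$ and
$X(0)\le\liminf X_{u_j}(0)$. Lemma~\ref{lem:stab} then gives \eqref{step} for
large $j$, a contradiction. Near $\tau=0$, where $m_j$ need not converge
uniformly, we use $m_j(\tau)\le m_j(0)$ and the uniform convergence of $c_{j,1}$.

\smallskip
\noindent{\bf $\bullet$ Iteration.} Choose $\eps_0$ so that \eqref{step} holds
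with $\eta=X_0/2$ whenever $\eps(0)\le\eps_0$. Since $\cS_R$ is invariant under
translations, we can apply \eqref{step} successively at the times $t_0=0$,
$t_{i+1}=t_i+\tau_0\eps(t_i)^{-\gamma}$. We get $\eps(t_i)\to0$, so the errors
$\eta_i$ may be taken to tend to $0$. From
$X_u(t_{i+1})\le\frac12X_u(t_i)+\eta_i$ we deduce $X_u(t_i)\to0$, and then
$X_u(t)\to0$. The last line of \eqref{step} now gives
\[
 \eps(t_{i+1})^{-\gamma}-\eps(t_i)^{-\gamma}=(\gamma\Lambda+o(1))(t_{i+1}-t_i).
\]
Hence $\eps(t_i)^{-\gamma}\sim\gamma\Lambda t_i$, and
$\eps(t)^{-\gamma}\sim\gamma\Lambda t$ by \eqref{step} again. This proves
\eqref{asym}.

\smallskip
\noindent{\bf $\bullet$ Width of the layer.} Let $u_0\in H^2$. Then $\d_tu$ and
$\d_x^2u$ vanish almost everywhere on $\{u=0\}$, and so does $F$. Let
$T=\pi/\lambda_1$. Lemma~\ref{lem:mode}, with $B=\|u(s)\|^{-\gamma/6}$, shows that
\[
 \<u(s+T),e_1\>=-\<u(s),e_1\>+o(\|u(s)\|)\quad\text{as }s\to\infty .
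\]
We have $\frac d{dt}\int_\T u=-\int_\T F$ and $\int_\T e_1\ne0$. With
\eqref{asym}, this gives $\int_s^{s+T}\!\int_\T|F|\gtrsim s^{-1/\gamma}$ for large
$s$. The set $\{u\ne0\}\cap([t,2t]\times\omega)$ has measure at most
$2\int_t^{2t}r$. By H\"older's inequality,
\[
 t^{1-1/\gamma}\lesssim\int_t^{2t}\!\!\int_\T|F|
 \lesssim\Big(\int_t^{2t}D\Big)^{1/q}\Big(\int_t^{2t}r\Big)^{1/q'}
 \lesssim t^{1-1/\gamma}\Big(\int_t^{2t}r\Big)^{1/q'} .
\]
Thus $\int_t^{2t}r\gtrsim1$. \qed

\section{The cubic equation and open problems}\label{s:cubic}

\subsection{Proof of Theorem~\ref{th:cubic}}\leavevmode

\noindent{\bf $\bullet$ Global bounds.} Replace $|u|^2u$ by $\min(1,|u|^2)u$. This
is a Lipschitz perturbation of a maximal monotone operator, so there is a global
solution, locally Lipschitz with values in $L^2$ \cite[Theorem~3.17]{Br}. The
identity \eqref{mass} is unchanged. The right hand side of \eqref{contr} has an
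extra term, bounded by
$C\min(1,\|u\|_{L^\infty}^2+\|\tilde u\|_{L^\infty}^2)\|u-\tilde u\|^2$.

Suppose that $\int_0^T\|u\|_{L^\infty}^2\le1$. By Gronwall's lemma, $\|\d_tu\|$
and $\|u\|_{H^2}$ are bounded on $[0,T+2]$, in terms of $R$ only. On this
interval,
\begin{equation}\label{sup}
 \|u\|_{L^\infty}^2\lesssim\|u\|^{3/2}\|u\|_{H^2}^{1/2}\lesssim\|u\|^{3/2}\le\eps_1^{3/2},
\end{equation}
so the truncation is inactive if $\eps_1$ is small. We repeat the proof of
Proposition~\ref{prop:obs} on each interval $[t,t+2]$, $t\le T$, with the $H^2$
bound in place of Lemma~\ref{lem:tail}. After translation, $\Sigma$ has an extra
term of $L^2$ norm $O(\eps_1^{3/2}\|u(0)\|)$. It does not change \eqref{dyadic}.
It adds $K^3C_\eta\eps_1^{3/2}\|u(0)\|$ to \eqref{low}, and this is absorbed for
small $\eps_1$. Thus \eqref{decay} holds on $[0,T]$, and \eqref{sup} gives
\[
 \int_0^T\|u\|_{L^\infty}^2\lesssim\eps_1^{3/2-\gamma}.
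\]
For small $\eps_1$ the integral is at most $1/2$, and by continuity we may take
$T=\infty$.

\smallskip
\noindent{\bf $\bullet$ The dead zone.} Lemma~\ref{lem:E} remains true, since
$\|u\|_{L^\infty}^2$ is integrable. After the rescaling of Section~\ref{s:dead},
the cubic term is a bounded real potential. It does not appear in the mass
balance, and it adds to \eqref{grad} a term $O(\|\eta^3u\|^2)$, which is already
controlled. So Theorem~\ref{th:dead} holds.

\smallskip
\noindent{\bf $\bullet$ The asymptotics.} Let $\cS_R$ now denote the set of
translates of the solutions just constructed; they are already in $H^2$. By
\eqref{sup}, the cubic term adds $O(\eps^{5/2-\gamma})=o(\eps)$ to the estimate of
Lemma~\ref{lem:mode}. In the equation for $v_j$, it is $O(\eps^{3/2})=o(\ell)$ in
$L^2$. It therefore disappears in the limit from \eqref{T} and from the two
identities of Step~3, and Proposition~\ref{prop:lim} is unchanged. Finally, its
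contribution to $\frac d{dt}\int_\T u$ is $o(\|u\|)$. So Theorem~\ref{th:asym}
holds. \qed

\subsection{Open problems}
For $d=2,3$, we have proved that the rate $t^{-1/\gamma}$ is optimal uniformly
over bounded sets of data, but we have not shown that a single solution attains
it. On the circle, we do not know whether Theorem~\ref{th:dead} holds for
$\alpha\le2/3$, or whether $r(t)=O(1/t)$ without averaging in time. For
\eqref{cubic} with large mass, which is the regime of the simulation in
\cite{BCE}, our argument lacks a uniform $H^2$ bound.

\end{document}
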